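# Circuit codes of fixed spread and the packing bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $K(d,k)$ be the maximum length of a circuit code of spread $k$ in the $d$-cube. We determine its order of magnitude for every fixed $k$:
$$K(d,k)=\Theta_k\big(2^d/d^{\lfloor (k-1)/2\rfloor}\big).$$
For spread 3 we obtain the exact asymptotics $K(d,3)\sim 2^d/d$. This proves Hartarsky's conjecture on the maximal time of bootstrap percolation in the hypercube. The constructions adapt the codeword interpolation behind Lolck and Pagh's noise-robust Gray codes.

We also show that the packing bound is not asymptotically attained for any even spread. In particular, for large $d$ a snake-in-the-box has length at most $(\frac12-\varepsilon)2^d$, where $\varepsilon>0$ is an absolute constant.

## 1. Introduction

Let $Q_d=\mathbb F_2^d$ be the hypercube and $|v|$ the Hamming weight. A subgraph $H$ of $Q_d$ has **spread $k$** if
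$$|u+v|\ge\min\{k,\operatorname{dist}_H(u,v)\}\qquad\text{for all vertices }u,v\text{ of }H.$$
A *circuit code* is a cycle of spread $k$. The problem of finding its maximum length $K(d,k)$ goes back to Kautz [Ka] for $k=2$, the snake-in-the-box problem, and to Singleton [Sin] for general $k$. See [E3] for a survey.

Define the packing bound by
$$P(d,2t+1)=2^d\Big/\binom dt,\qquad P(d,2t+2)=2^{d-1}\Big/\binom dt .$$
It is classical that $K(d,k)\le(1+o(1))P(d,k)$ for fixed $k$ [CFT, Sin, Do]. Section 5.4 includes a proof.

### Best previous results

**Spread $k\ge3$.** Evdokimov [E2] constructed codes of arbitrary spread in 1976. For spread 3, his lower bound, as stated for paths in [Ha], is $2^d/(d\log^2d)$. The upper bound is $2^d/(d-2)$ [Sin]. Hartarsky [Ha] observed that closing this gap would prove his conjecture below. To my knowledge, the order of $K(d,k)$ was not known for any $k\ge3$.

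**Spread 2.** Evdokimov [E1] proved $K(d,2)=\Theta(2^d)$. For large $d$, the best bounds are
$$\frac{17}{48}\,2^d\le K(d,2)\le 2^{d-1}\Big(1-\frac1{30\sqrt{3d}}+O(d^{-1})\Big).$$
The lower bound is due to Taylor [Ta], improving the constant $77/256$ of Abbott and Katchalski [AK]. The upper bound is due to Byrnes, Harley and Spinu [BHS], improving Zémor [Ze]. It leaves open whether $K(d,2)\sim2^{d-1}$.

### New results

**Theorem 1.** For every fixed $k$, $K(d,k)=\Theta_k\big(2^d/d^{\lfloor(k-1)/2\rfloor}\big)$.

**Theorem 2.** $K(d,3)=(1+o(1))\,2^d/d$.

**Theorem 3.** There is an absolute constant $\varepsilon>0$ such that, for every even $k$ and all sufficiently large $d$,
$$K(d,k)\le(1-2\varepsilon)P(d,k).$$
In particular, $K(d,2)\le(\frac12-\varepsilon)2^d$ for large $d$. The same bound holds for induced paths.

In $r$-neighbour bootstrap percolation, a vertex becomes infected once it has $r$ infected neighbours. Let $M_r(d)$ be the largest number of rounds taken by an initial set that eventually infects all of $Q_d$.

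**Corollary 4 (Hartarsky's conjecture).** For every fixed $r\ge3$, $M_r(d)=\Theta(2^d/d)$.

We do not compute $\varepsilon$. The leading constant of $K(d,k)$ remains open for $k=2$ and $k\ge4$.

### Method

Lolck and Pagh [LP] turn an error-correcting code into a noise-robust Gray code. They move between codewords one bit at a time, and store enough copies that an intact codeword is always present. Later work optimized the rate of such codes under random noise [FW, CFGWY, GW].

We apply this interpolation to the *colours of a sparse conflict graph*, instead of to the messages themselves. This splits most of a small cube into very few paths of large spread. Because the paths are few, their copies can be kept apart by the same parity checks that an ordinary error-correcting code already needs. A second interpolation joins all the copies into one cycle without discarding any vertex.

Theorem 3 shows that the lossless construction for spread 3 has no analogue for even spread. Its proof is independent of the constructions and uses Huang's signed adjacency matrix [Hu].

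**Conventions.** A *$k$-snake* is a walk $(v_i)$ with $|v_i+v_j|\ge\min\{k,|i-j|\}$ for all $i,j$. A walk is *geodesic* if it flips no coordinate twice. A *register* is a block of coordinates. Logarithms are to base 2, $k$ is fixed, and $d$ is large.

## 2. Two interpolation lemmas

For $c\in\{0,1\}^\ell$, form the *tag* $\tau(c)\in Q_{2k\ell}$ by replacing each 0 with $1^k0^k$ and each 1 with $0^k1^k$. Every tag has weight $k\ell$. To *write* or *erase* a tag is to flip the coordinates of its support one at a time. Tags have the following property.

> **(T)** If $c\ne c'$ and the support of $x$ lies in that of $\tau(c')$, then $|x+\tau(c)|\ge k$.

The first lemma gives a robust Gray code that protects only a prescribed set of pairs. Its dimension does not depend on its length.

**Lemma 5.** Let $\Gamma$ be a graph on $\{0,\dots,T\}$ with maximum degree at most $\Delta$, where $\Delta\ge2$. There is a walk $0=x_0,x_1,\dots,x_T$ in $Q_b$, with $b=O_k(\log\Delta)$, such that
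$$|x_p+x_{p'}|\ge\min\{k,|p-p'|\}\qquad\text{for every edge }pp'\text{ of }\Gamma .$$

*Proof.* Choose $\ell=O_k(\log\Delta)$ with $2^\ell>12k\ell\Delta$, and put $h=k\ell$. Divide the integers into blocks $B_j=[2hj,2h(j+1))$.

Say that distinct indices $j,j''$ conflict if an edge of $\Gamma$ joins $B_j$ to some $B_{j'}$ with $|j'-j''|\le1$, or the same holds with $j$ and $j''$ exchanged. Each index has at most $12h\Delta$ conflicts. Greedily choose colours $c_j\in\{0,1\}^\ell$ that differ on conflicting indices.

Use three tag registers, indexed modulo 3. At time $2hj$, registers $j-1,j,j+1$ hold $\tau(c_{j-1}),\tau(c_j),0$. The next $h$ steps erase register $j-1$. The following $h$ steps write $\tau(c_{j+1})$ in register $j+1$. Thus register $j$ holds an intact tag throughout $B_j$.

Let $pp'$ be an edge with $p<p'$, $p\in B_j$ and $p'\in B_{j'}$.

* Suppose $j'\ge j+2$. At time $p'$, register $j$ holds a possibly empty part of $\tau(c_{j''})$, for some $j''$ with $|j''-j'|\le1$. This $j''$ conflicts with $j$, so (T) gives distance at least $k$.
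* Suppose $j'\le j+1$. The subwalk lies within four phases, acting on registers $j-1,j+1,j,j-1$ in that order. If it contains the whole second or third phase, its ends are at distance at least $h\ge k$. Otherwise it meets at most two consecutive phases and is geodesic.

Finally, translate the walk so that $x_0=0$. ∎

**Lemma 6 (linking).** There is a constant $C_k$ with the following property. Write the points of $Q_d$ as $(u,z,w)\in Q_r\times Q_s\times Q_D$, where $s\ge C_k\log d$. Let $F$ be a nonempty subgraph of spread $k$ whose components are paths with at least $k$ edges. Suppose that

1. every end of a path has $u=0$ and $z=0$;
2. a vertex at distance $j$ along its path from the nearer end has $|u|\ge\min\{k,j\}$.

Then $F$ is contained in a cycle of spread $k$.

*Proof.* Identify the ends with their $w$-parts. These are pairwise at distance at least $k$.

*Pairing the ends.* Read the ends in lexicographic order, keeping a waiting list. If some waiting end lies on a different path from the current end, pair the two and regard their paths as merged. Otherwise put the current end on the list.

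In the second case the list held at most one end beforehand, so it never holds more than two. No cycle is formed during the scan. Hence exactly one path remains afterwards, and we pair its two ends. The paths and pairs now form a single cyclic sequence.

Suppose a pair has longest common prefix $\pi$. Its smaller member was waiting just after the last end with prefix $\pi0$ was read. So at most two pairs have longest common prefix $\pi$.

Choose a geodesic in $Q_D$ for each pair. All its vertices begin with the common prefix of the pair, so each point of $Q_D$ lies on at most $2D$ of these geodesics.

Say that two pairs conflict if their geodesics come within distance less than $k$. Each pair has at most $2D(D+1)^k$ conflicts. Colour the pairs properly by strings of length $O_k(\log d)$. For suitable $C_k$, their tags fit in the register $z$.

*Connectors.* Join a pair of colour $c$ in three phases, keeping $u=0$: write $\tau(c)$ in $z$, move $w$ along the geodesic, and erase $\tau(c)$.

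Each connector is a $k$-snake. Indeed, its first two phases together are geodesic, as are its last two. Its first and third phases are at distance at least $k$ in $w$.

Two vertices on different connectors are at distance at least $k$. If the pairs do not conflict, this holds in $w$. If they conflict and one of the vertices is in a middle phase, it follows from (T). In the remaining case, the two $w$-parts are distinct ends.

The connectors and $F$ form a closed walk. The spread inequality holds for two positions on $F$, and for two positions on connectors. Now let $v$ be on $F$ and $v'$ on a connector. By condition 2, $|v+v'|\ge k$ unless $v$ is $j<k$ steps from its nearer end $e$. In that case all these $j$ steps are in $u$, so
$$|v+v'|=j+|e+v'|.$$
Since $e$ lies on a connector, the spread inequality follows. In particular, the closed walk repeats no vertex. ∎

We also use the following immediate fact, a form of the product construction in [SRC].

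> **(P)** Let $P_1,\dots,P_q\subseteq Q_m$ be $k$-snakes at pairwise distance at least $\delta$. Let $C_1,\dots,C_q\subseteq Q_n$ be codes of minimum distance at least $k$, at pairwise distance at least $k-\delta$. Then the paths $P_i\times\{y\}$, $y\in C_i$, form a subgraph of spread $k$.

## 3. Proof of Theorem 1

Only the lower bound is needed. The case $k=1$ is the Gray code, and $k=2$ is [E1]. Spread $2t+2$ implies spread $2t+1$, so assume $k=2t+2$ with $t\ge1$.

### 3.1 Few snakes at pairwise distance two

Put $a=\lceil\log^2d\rceil$. By [AK], $Q_a$ has an induced cycle of length at least $2^a/4$. Deleting a vertex and translating gives an induced path $z_0,\dots,z_{2T}$ with
$$z_0=0,\qquad |z_{2T}|=2,\qquad T\ge2^a/10.$$

Join distinct $p,p'\in\{0,\dots,T\}$ in $\Gamma$ if $|z_{2p}+z_{2p'}|\le k+3$. The maximum degree is at most $(a+1)^{k+3}$. Lemma 5 gives a walk $(x_p)$ in $Q_b$ with $b=O_k(\log\log d)$.

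Use registers $(z,x,f,\mu)\in Q_a\times Q_b\times Q_2\times Q_{k^2}$, where $f=(f_0,f_1)$, and let $m=a+b+2+k^2$. For each even-weight $\xi\in Q_b$, define a walk $P_\xi$ starting at $(0,\xi,0,0)$. For $p=0,\dots,T-1$, its period $p$ consists of three parts.

1. **Gate.** Let $i$ be the coordinate where $x_p$ and $x_{p+1}$ differ. Let $\beta$ be the current value of bit $i$ in register $x$. Flip $f_\beta$, then bit $i$ of $x$, then $f_{1-\beta}$.
2. **Clock.** Move $z$ from $z_{2p}$ through $z_{2p+1}$ to $z_{2p+2}$.
3. **Burst.** Flip the next $k$ coordinates of $\mu$, in cyclic order.

**Each $P_\xi$ is a $k$-snake.** At a position preceded by exactly $p$ flips of $x$, we have $x=\xi+x_p$ and $|z+z_{2p}|\le2$. Take two positions with flip counts $p\le p'$.

Suppose $p'-p\ge k$. Either their $z$-parts are at distance at least $k$, or $pp'\in\Gamma$ and their $x$-parts are.

Suppose $p'-p<k$. The subwalk meets at most $k$ bursts, so it flips no coordinate of $\mu$ twice. If it contains a whole burst, its ends are at distance at least $k$. Otherwise its gate and clock steps all belong to one period, and it is geodesic.

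**Distinct walks $P_\xi,P_{\xi'}$ are at distance at least 2.** For $p<T$, let $A_p(\xi)$ consist of the four values of $(x,f)$ during gate $p$, including the initial and final values. Let $A_T(\xi)$ consist of the value at the end of the walk.

We first show that $A_p(\xi)$ and $A_p(\xi')$ are at distance at least 2. At the start of the gate the two values of $f$ agree, and the two values of $x$ differ by the nonzero even-weight vector $\eta=\xi+\xi'$. The claim is clear if $p=T$, or if $\eta$ has two ones outside coordinate $i$.

Otherwise $\eta=e_i+e_j$. Then bit $j$ differs throughout the gate, and the two walks have opposite values of $\beta$. The pair (bit $i$ of $x$, change in $f$) runs through
$$\beta=0:\ (0,00),(0,10),(1,10),(1,11);\qquad \beta=1:\ (1,00),(1,01),(0,01),(0,11).$$
These lists are disjoint, which gives a second differing coordinate.

Now take a vertex on each walk, and suppose their $z$-parts are at distance at most 1. The clock path is induced, so both $z$-parts have indices in $\{2p-1,2p,2p+1\}$ for some $0\le p\le T$. Their $(x,f)$-parts then lie in $A_p(\xi)$ and $A_p(\xi')$, so they are at distance at least 2.

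We have obtained $q=2^{b-1}=(\log d)^{O_k(1)}$ snakes, each with at least $T$ vertices.

### 3.2 Packing and linking

We use nested extended BCH codes. Put $n=d-m-k$ and $\rho=\lceil\log n\rceil$, and choose distinct $\alpha_1,\dots,\alpha_n\in\mathbb F_{2^\rho}$. For $y\in Q_n$ let $S_j(y)=\sum_i y_i\alpha_i^j$, with $0^0=1$. Then $S_{2j}=S_j^2$. By the Vandermonde determinant, a nonzero word with $S_0=\dots=S_{j-1}=0$ has weight greater than $j$.

At least $2^{n-1-(t-1)\rho}$ words satisfy $S_0=0$ and $S_j=0$ for all odd $j\le2t-3$. Split them into $2^\rho$ classes according to $S_{2t-1}$.

The difference of two such words has $S_0=\dots=S_{2t-2}=0$, so its weight is at least $2t=k-2$. Within a class, $S_{2t-1}$ and $S_{2t}$ also vanish on the difference, so its weight is at least $k$. Since $q\le2^\rho$, the $q$ largest classes contain at least $q2^{n-1}/(2n)^t$ words in total.

Apply (P) with $\delta=2$. We get a union of paths of spread $k$ in $Q_{d-k}$ with at least
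$$Tq\,\frac{2^{n-1}}{(2n)^t}=\Omega_k(2^d/d^t)$$
vertices.

Add a register $u\in Q_k$ and place all the paths at $u=1^k$. Extend both ends of each path by $k$ steps that lower $u$ to 0. This preserves spread $k$. A vertex $j$ steps beyond an old end $e$ is at distance $j+|e+v|$ from any old vertex $v$. Different extensions project to different old ends, which are at distance at least $k$.

All ends vanish on a common set of $a-2\ge C_k\log d$ clock coordinates. Use these as the register $z$ of Lemma 6. The lemma gives a cycle of spread $k$ and length $\Omega_k(2^d/d^t)$. ∎

## 4. Proof of Theorem 2

Here $k=3$, and again only the lower bound is needed. We must avoid every constant-factor loss of Section 3.

### 4.1 An almost perfect tiling by few snakes

Put $s=\lceil\log^2d\rceil$ and $U=\{u\in Q_s:|u|\ge3\}$. This set is connected and has size $(1-o(1))2^s$.

We build a Hamilton cycle of $U\times Q_s$ by standard cycle merging [BP]. Fix a Hamilton cycle $Z$ of $Q_s$, and place a copy of it over each $u\in U$. Take a spanning tree of $U$. Assign to each tree edge an edge of $Z$, so that incident tree edges receive different edges and the four edges of $Z$ nearest to 0 are not used. This is possible because the tree has maximum degree at most $s$.

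For a tree edge $uu'$ assigned $zz'$, delete $zz'$ from the copies over $u$ and $u'$. Insert the edges $(u,z)(u',z)$ and $(u,z')(u',z')$. Each such switch merges two cycles.

Write the resulting cycle as $\theta_0,\theta_1,\dots,\theta_{T+1}=\theta_0$, where $\theta_0=(u^*,0)$ and $|u^*|=3$. Then $T=|U|2^s-1$ is odd. The first two and last two steps do not change $u$.

Join distinct $p,p'\in\{0,\dots,T\}$ in $\Gamma$ if $|\theta_p+\theta_{p'}|\le10$. Lemma 5 gives a walk $(x_p)$ in $Q_b$ with $b=O(\log\log d)$. Put $m=2s+b$, use registers $(u,z,x)$, and call $(u,z)$ the clock. For each even-weight $\xi\in Q_b$, define $P_\xi$ as follows.

1. Start at $(0,0,\xi)$ and raise $u$ to $u^*$ in three steps.
2. For $p=1,\dots,T$, move the clock to $\theta_p$ and then move $x$ to $\xi+x_p$.
3. Move the clock to $\theta_{T+1}=\theta_0$, and lower $u$ to 0 by reversing the three initial steps.

**Each $P_\xi$ is a 3-snake.** After exactly $p$ flips of $x$, the clock is within distance 4 of $\theta_p$. Take two positions with flip counts $p\le p'$. We may assume that their clocks are at distance at most 2. Then $p=p'$ or $pp'\in\Gamma$, so their $x$-parts are at distance at least $\min\{3,p'-p\}$.

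* If $p'-p\ge3$, we are done.
* If $p'-p=2$, the clock has moved along a nontrivial path, since it has not gone round the whole cycle. This gives a third differing coordinate.
* If $p'-p\le1$, the clock has made at most two steps along the cycle, possibly together with initial or final $u$-steps. When such $u$-steps occur, the cycle steps are among the first two or last two. In either case the subwalk is geodesic.

**The walks $P_\xi$ are disjoint.** Every clock value on a walk occurs at exactly two positions, with opposite parities of $|x|$. For $\theta_0$ and the initial clock values this uses that $T$ is odd. So a vertex determines its position in the walk, and hence determines $\xi$.

We have $q=2^{b-1}=(\log d)^{O(1)}$ disjoint 3-snakes of equal size. They cover at least $(T+1)2^b=(1-o(1))2^m$ vertices.

### 4.2 Packing and linking

Kabatianskii and Panchenko [KP] proved that, as $\ell\to\infty$ through all integers, $Q_\ell$ contains a code $C$ of minimum distance at least 3 and size $(1-o(1))2^\ell/\ell$. Put $n=d-m$ and take such a code with $\ell=\lceil n/q\rceil$.

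View $y\in Q_{\ell q}$ as an array $(y_{i,\alpha})$ with $1\le i\le\ell$ and $\alpha\in\mathbb F_2^{b-1}$. Let $Y$ consist of the arrays whose vector of row parities lies in $C$. It has density $(1-o(1))q/n$. Split $Y$ into $q$ classes according to $\sum_{i,\alpha}y_{i,\alpha}\alpha$.

Two distinct members of $Y$ at distance less than 3 have the same row parities. So they differ in exactly two entries of one row, and they lie in different classes. Thus each class has minimum distance at least 3, and different classes are at distance at least 2.

By averaging, we can fix $\ell q-n$ coordinates without decreasing the density of $Y$. Deleting them gives $q$ codes in $Q_n$ with the same distance properties and total size at least $(1-o(1))q2^n/n$.

Apply (P) with $\delta=1$. The resulting union of paths has spread 3 and at least
$$(1-o(1))\,\frac{2^m}q\cdot\frac{q2^n}n=(1-o(1))\frac{2^d}d$$
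vertices. Its registers $u$ and $z$ already satisfy the hypotheses of Lemma 6, which completes the proof. ∎

**Proof of Corollary 4.** Let $\sigma(d)$ be the maximum length of a 3-snake in $Q_d$. Deleting two consecutive vertices from a cycle of spread 3 leaves a 3-snake, so $\sigma(d)\ge(1-o(1))2^d/d$. For $r\ge3$ and large $d$, Hartarsky [Ha, Section 3] proves

* $M_3(d)\ge\sigma(d-10)$ for odd $d$, and $M_3(d)\ge M_3(d-1)$ for even $d$;
* $M_3(d-r+3)\le M_r(d)\le(4r+2)2^d/d$.

The corollary follows. ∎

## 5. Proof of Theorem 3

A *linear forest* is a disjoint union of paths. The main step is the following.

**Proposition 7.** There is $\varepsilon_0>0$ such that, for large $d$, every induced linear forest in $Q_d$ has at most $(\frac12-\varepsilon_0)2^d$ edges.

Put $N=2^d$. Suppose the proposition is false. Then, along a sequence $d\to\infty$, there are sets $S$ inducing linear forests with at least $(\frac12-o(1))N$ edges. All asymptotics in Sections 5.1–5.3 refer to this sequence.

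Choose a direction $j_0$ used by at most $N/d$ edges of the forest. Put
$$S'=S+e_{j_0},\qquad G=S\triangle S',\qquad Z_0=Q_d\setminus G.$$
Since the forest is induced, $|S\cap S'|\le2N/d$. From $2|S|-2|S\cap S'|=|G|\le N$ we get $|S|=(\frac12+o(1))N$ and $|Z_0|=o(N)$. In particular, the forest has $o(N)$ components.

On $G$ define $g(v)=|v|+1_S(v)\bmod2$. Call an edge inside $G$ *sensitive* if $g$ differs at its ends. This happens exactly when both ends lie in $S$ or both lie in $S'$. So the set $D(v)$ of sensitive directions at $v\in G$ has size at most 2. Let
$$V_i=\{v\in G:i\in D(v)\}.$$

A function of sensitivity 2 on a whole cube depends on at most eight coordinates [Sim]. We will contradict this by finding a long sensitive path whose spanned subcube avoids $Z_0$. The difficulty is that one vertex of $Z_0$ could lie in many such subcubes.

### 5.1 Rank controls matchings

Let $\gamma_i$ be the operator on $\mathbb R^{Q_d}$ given on basis vectors by
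$$\gamma_i\delta_v=(-1)^{v_1+\dots+v_{i-1}}\delta_{v+e_i}.$$
These operators are symmetric, square to the identity, and pairwise anticommute. For $w\in\mathbb R^d$ put $A(w)=\sum_iw_i\gamma_i$, the weighted form of Huang's matrix [Hu, Ma]. Then
$$A(w)A(w')+A(w')A(w)=2\langle w,w'\rangle I.\tag{1}$$

**Lemma 8.** Let $X,Y\subseteq Q_d$ be disjoint, and let $J$ be a set of directions. Suppose the submatrix of $A(w)$ between $X$ and $Y$ has rank at most $\rho$ for every $w$ supported on $J$. Then every matching between $X$ and $Y$ with directions in $J$ has at most $2\rho$ edges.

*Proof.* We combine the matrix-space argument of [Fl, FR] with a symmetry of the cube. Let $B_i:\mathbb R^X\to\mathbb R^Y$ be the submatrix of $\gamma_i$, for $i\in J$. Let $B$ have maximum rank in their span.

We claim that $B_i\ker B\subseteq\operatorname{im}B$. Otherwise take $x\in\ker B$ with $B_ix\notin\operatorname{im}B$, and a basis $Bx_1,\dots,Bx_r$ of $\operatorname{im}B$. For small $\lambda\ne0$, the vectors $(B+\lambda B_i)x_j$ together with $B_ix$ are independent. They all lie in the image of $B+\lambda B_i$, contradicting maximality.

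For a subspace $W\subseteq\mathbb R^X$ put
$$\phi(W)=\dim W-\dim\sum_{i\in J}B_iW.$$
The claim gives $\phi(\ker B)\ge|X|-2\rho$. The dimension formula for sums and intersections gives
$$\phi(W+W')+\phi(W\cap W')\ge\phi(W)+\phi(W').$$
Hence a sum of maximizers of $\phi$ is a maximizer, and there is a unique largest maximizer $W^*$.

Let $\chi_j$ be multiplication by $(-1)^{v_j}$. Since $B_i\chi_j=\pm\chi_jB_i$, we have $\phi(\chi_jW)=\phi(W)$. So $W^*$ is invariant under every $\chi_j$. It is therefore invariant under the operators $\prod_j(I\pm\chi_j)/2$, which project onto single vertices. Thus $W^*=\mathbb R^{X'}$ for some $X'\subseteq X$.

Now $\sum_iB_iW^*=\mathbb R^{Y'}$, where $Y'$ is the set of $J$-neighbours of $X'$ in $Y$. The set $(X\setminus X')\cup Y'$ meets every $J$-edge between $X$ and $Y$. Its size is $|X|-\phi(W^*)\le2\rho$. ∎

### 5.2 Tame families

Call a finite family $(R_\alpha)$ of subsets of $Q_d$ **tame** if there are a constant $\kappa\ge1$, independent of $d$, and a set $Z$ of size $o(N)$ such that

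* every vertex lies in at most $\kappa$ of the sets;
* every $v\in R_\alpha\setminus Z$ has at most $\kappa$ neighbours outside $R_\alpha\cup Z$.

Call the family **strongly tame** if the same holds with $Z$ replaced, for each $\alpha$, by a set $Z_\alpha$, where $\sum_\alpha|Z_\alpha|=o(N)$. Strongly tame families are tame: take $Z=\bigcup Z_\alpha$. The advantage of the strong form is that each $Z_\alpha$ can be translated along with its own $R_\alpha$.

**Lemma 9.** The family $(V_i)$ is tame.

*Proof.* Call an edge inside $G$ *bad* if it can be written as $xu$ with $u=x+e_j$, so that for some $i$,
$$i\in D(x)\setminus D(u)\qquad\text{and}\qquad j\notin D(x)\cup D(x+e_i).$$
Let $\mathcal M$ be a maximal matching of bad edges. It suffices to show that $|\mathcal M|=O(|Z_0|)$, for then $Z=Z_0\cup V(\mathcal M)$ and $\kappa=4$ work.

Colour the directions independently and uniformly with colours 1, 2, 3. Let $X$ consist of those $x\in G$ for which some $i\in D(x)$ has colour 1 and all other directions in $D(x)\cup D(x+e_i)$ have colour 3. Write $\bar x=x+e_i$; this is an involution of $X$. Let $Y$ consist of those $u\in G$ for which all of $D(u)$ has colour 3.

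A bad edge runs between $X$ and $Y$ in a direction of colour 2 with probability at least $3^{-6}$. Indeed, it suffices to prescribe, consistently, the colours of at most six directions.

Fix a colouring. Let $A=A(w')$, where $w'$ is the indicator of colour 1. Let $B=A(w)$, where $w$ is any vector supported on colour 2. Let $\Pi$ be the coordinate projection onto $G$. By (1), the matrix
$$E=A\Pi B+B\Pi A=-A(I-\Pi)B-B(I-\Pi)A$$
has rank at most $2|Z_0|$.

Take $x\in X$ and $u\in Y$ with $g(x)=g(u)$. The entry $E(\bar x,u)$ is a sum over walks $\bar x,y,u$ inside $G$ that use colours 1 and 2. The edge $yu$ is not sensitive, because $u\in Y$. Since $g(\bar x)\ne g(u)$, the edge $\bar xy$ is sensitive, and this forces $y=x$. Therefore
$$E(\bar x,u)=A(\bar x,x)B(x,u)=\pm B(x,u),$$
with a sign depending only on $x$.

If instead $g(x)\ne g(u)$, then $B(x,u)=0$, again because $u\in Y$. So the submatrix of $B$ between $X$ and $Y$ consists of two blocks, each of rank at most $2|Z_0|$.

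By Lemma 8, at most $8|Z_0|$ edges of $\mathcal M$ run between $X$ and $Y$ in colour 2. Taking expectations gives $|\mathcal M|\le8\cdot3^6|Z_0|$. ∎

**Lemma 10.** Every tame family is strongly tame.

*Proof.* Let $\kappa$ and $Z$ witness tameness. For adjacent $v,x\notin Z$, write $v\to x$ if some $R_\alpha$ contains $v$ but not $x$. Out-degrees are at most $\kappa^2$.

Let $H_h$ be the set of vertices of in-degree greater than $h$. Then $\sum_{h\ge1}|H_h|\le\kappa^2N$. Choose integers $h_0\to\infty$ with $h_0|Z|=o(N)$. By comparison with the harmonic series, some $1\le h\le h_0$ satisfies $h|H_h|\le\kappa^2N/\ln h_0$. Put $Z'=Z\cup H_h$. Then
$$h|Z'|=o(N).\tag{2}$$

For $v\in R_\alpha\setminus Z'$, call an index $\beta\ne\alpha$ a *rival* of $(\alpha,v)$ if $R_\beta$ contains

* $v$ itself, or
* an in-neighbour of $v$, or
* a vertex $u$ with $v\to x\leftarrow u$ for some $x\notin Z'$.

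There are at most $\Lambda=\kappa(1+h+\kappa^2h)=O(h)$ rivals.

Select each index independently with probability $1/(2\Lambda)$. Let $X_\alpha$ consist of those $v\in R_\alpha\setminus Z'$ for which $\alpha$ is selected and no rival of $(\alpha,v)$ is selected. Each $v\in R_\alpha\setminus Z'$ lies in $X_\alpha$ with probability at least $1/(4\Lambda)$. The sets $X_\alpha$ are pairwise disjoint.

Let $v\in X_\alpha$ and $u\in X_\beta$ with $\alpha\ne\beta$. We claim that all their common neighbours lie in $Z'$. Suppose $x\notin Z'$ is one. Since $\beta$ is not a rival of $(\alpha,v)$, we have $v\notin R_\beta$. If $x\in R_\beta$, then $x\to v$, which makes $\beta$ a rival. So $x\notin R_\beta$, and $u\to x$. By symmetry $v\to x$. This again makes $\beta$ a rival, a contradiction.

By (1), distinct columns of $A(w)$ are orthogonal. By the claim, columns from different sets $X_\alpha$ remain orthogonal when restricted to the rows $Z'$. Hence
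$$\sum_\alpha\operatorname{rank}A(w)[Z',X_\alpha]\le|Z'|.$$
A generic $w$ maximizes all these ranks simultaneously. Write $\nu(X,Y)$ for the size of a largest matching between $X$ and $Y$. Lemma 8 gives
$$\sum_\alpha\nu(X_\alpha,Z')\le2|Z'|.$$

Independently of the selection, fix a maximal matching $\mathcal M_\alpha$ between $R_\alpha\setminus Z'$ and $Z'$. Each of its edges has an end in $X_\alpha$ with probability at least $1/(4\Lambda)$. Taking expectations and using (2),
$$\sum_\alpha|\mathcal M_\alpha|\le8\Lambda|Z'|=o(N).$$

Put $Z_\alpha=V(\mathcal M_\alpha)\cup(R_\alpha\cap Z')$. Then $\sum_\alpha|Z_\alpha|=o(N)$. If $v\in R_\alpha\setminus Z_\alpha$, then by maximality all neighbours of $v$ in $Z'$ lie in $Z_\alpha$. At most $\kappa$ of its other neighbours lie outside $R_\alpha$. ∎

**Lemma 11.** Let $(R_\alpha)$ be strongly tame and let $L$ be fixed. Let $\sigma_\alpha\in Q_d$ have weight at most $L$. Then every set $E$ of size $o(N)$ satisfies
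$$\sum_\alpha|(R_\alpha+\sigma_\alpha)\cap E|=o(N).$$

*Proof.* We use induction on $L$. The indices with $\sigma_\alpha=0$ contribute at most $\kappa|E|$. This settles $L=0$, and in general lets us discard these indices.

Write $\sigma_\alpha=\sigma'_\alpha+e_{j_\alpha}$ with $|\sigma'_\alpha|\le L-1$. Put
$$W_\alpha=R_\alpha+\sigma_\alpha,\qquad W'_\alpha=R_\alpha+\sigma'_\alpha,\qquad \widetilde Z_\alpha=Z_\alpha+\sigma_\alpha.$$
Choose $h\to\infty$ with $h^2|E|=o(N)$. Let $E'$ consist of $\bigcup\widetilde Z_\alpha$, the vertices in more than $h$ of the sets $W_\alpha$, and the vertices in more than $h$ of the sets $W'_\alpha$. Then $|E'|\le o(N)+2\kappa N/h=o(N)$.

Call a pair $(\alpha,z)$ with $z\in W_\alpha$ *good* if $z\notin\widetilde Z_\alpha$ and its *predecessor* $z+e_{j_\alpha}\in W'_\alpha$ is not in $E'$. By the induction hypothesis applied to $E'$, all but $o(N)$ pairs are good.

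Fix $z$. Let $y_1,\dots,y_n$ be the distinct predecessors of the good pairs $(\alpha,z)$. Choose one corresponding index $\alpha_i$ for each $y_i$; these indices are distinct.

Each $y_j$ is a neighbour of $z$ outside $\widetilde Z_{\alpha_i}$. So, by strong tameness, $W_{\alpha_i}$ contains at least $n-\kappa$ of the $y_j$. Each $y_j$ lies in at most $h$ of the sets $W_\alpha$. Thus $n(n-\kappa)\le nh$, and $n\le h+\kappa$.

Each predecessor arises from at most $h$ indices. So at most $h(h+\kappa)|E|=o(N)$ good pairs have $z\in E$. ∎

### 5.3 Proof of Proposition 7

For a sequence of directions $\pi=(i_1,\dots,i_L)$, let $R_\pi$ be the set of $v$ such that the walk from $v$ with these directions uses only sensitive edges. Each vertex lies in at most $2^L$ of these sets.

For each fixed $L$, the family $(R_\pi)$ is strongly tame. For $L=1$ this follows from Lemmas 9 and 10. Suppose it holds for $L$. The family $(V_i\cap R_\pi)_{i,\pi}$ is tame, using the union of the two exceptional sets. By Lemma 10 it is strongly tame. Since
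$$R_{(i,\pi)}=(V_i\cap R_\pi)+e_i,$$
translating the individual exceptional sets proves the claim for $L+1$.

Take $L=256$. For each $I\subseteq\{1,\dots,L\}$, apply Lemma 11 with $E=Z_0$ and $\sigma_\pi=\sum_{p\in I}e_{i_p}$. It follows that, for all but $o(N)$ pairs $(\pi,v)$ with $v\in R_\pi$, the subcube
$$C=v+\operatorname{span}(e_{i_1},\dots,e_{i_L})$$
lies inside $G$.

The forest has $o(N)$ components, and $|S\cap S'|=o(N)$. So it has $(\frac12-o(1))N$ subpaths with 256 edges that avoid $S'$. All their edges are sensitive. Hence one of these subpaths spans a subcube $C\subseteq G$. This subcube contains 257 distinct vertices, so its dimension $n$ is at least 9.

We finish with Simon's argument [Sim]. For each direction $i$ of $C$, the set $V_i\cap C$ is nonempty. Let $v\in V_i\cap C$, and let $j$ be a direction of $C$. If $j=i$, or if $j\notin D(v)\cup D(v+e_i)$, then $v+e_j\in V_i$. So $V_i\cap C$ induces a graph of minimum degree at least $n-2$.

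A nonempty subgraph of a cube with minimum degree $\delta$ has at least $2^\delta$ vertices: split along a nonconstant coordinate and use induction. Therefore
$$n\,2^{n-2}\le\sum_i|V_i\cap C|\le2\cdot2^n.$$
This gives $n\le8$, a contradiction. ∎

### 5.4 From forests to circuit codes

Let $v_0,\dots,v_{n-1}$ be a cycle of spread $k\in\{2t+1,2t+2\}$. Let $I_j$ be the set of directions of the $k$ edges on either side of $v_j$. Consider the points $v_j+\sigma$, where $|\sigma|=t$ and the support of $\sigma$ avoids $I_j$.

Suppose two such points $v_j+\sigma$ and $v_l+\sigma'$ are at distance less than $k-2t$. Then $|v_j+v_l|<k$, so $v_j$ and $v_l$ are joined by an arc of fewer than $k$ edges. The directions of this arc lie in $I_j\cap I_l$. The distance between the two points is therefore
$$|v_j+v_l|+|\sigma+\sigma'|.$$
This sum is at most 1 and its second term is even, so $\sigma=\sigma'$.

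For $k=2t+1$, it follows that the points are distinct. Hence $n\binom{d-2k}t\le2^d$, which is the classical packing bound.

For $k=2t+2$, the points are distinct, and two are adjacent only if $\sigma=\sigma'$ and $j,l$ are consecutive. The points with $j\ne0$ therefore induce a linear forest with at least $(n-2)\binom{d-4k}t$ edges. Proposition 7 gives
$$n\le(1-2\varepsilon_0+o(1))P(d,k).$$
Theorem 3 follows with $\varepsilon=\varepsilon_0/2$. The statement for induced paths is a special case of Proposition 7. ∎
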